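\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\lr}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}

\title[A short proof of the curved bulk-edge correspondence]{A short proof of the bulk-edge correspondence for curved interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

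\begin{document}

\begin{abstract}
The conductance along a curved interface between two Hall insulators is the jump of the Hall conductance multiplied by an intersection number. We give a short, self-contained proof of this theorem of Drouot and Zhu. We show that the edge current is the lattice curl of an explicit function, and that away from the interface this function converges to the Hall conductance of the surrounding material. One summation by parts then yields the theorem, together with a formula for the intersection number.
\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}
An interface between two planar insulators with different Hall conductances carries a current. When the interface is straight, its conductance is the difference of the two Hall conductances \cite{H93,KRS02,EG02,EGS05}. Drouot and Zhu \cite{DZ24} extended this identity to interfaces of any shape. A new factor appears in their formula: the signed number of times that the interface enters the region where charge is collected.

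The proofs of this result known to us have two stages. The first converts the edge conductance into bulk quantities that still depend on the geometry. The second uses topology to compare those quantities with Hall conductances. Here we give a direct proof, in which these intermediate quantities never appear. It uses Duhamel's formula, cyclicity of the trace and telescoping sums.

\subsection{Main result}
We work in the setting of \cite{DZ24}, with exponential decay relaxed to rapid decay. All operators act on $\ell^2(\Z^2,\C^m)$. We write $|x|$ for the $\ell^1$-norm on $\R^2$, $d_1$ for the associated distance, and
\[
\lr{x}=1+|x|,\qquad w_S(x)=1+d_1(x,S),\qquad S\subset\R^2 .
\]
We fix a bounded open interval $\G$ and a function $\rho\in C^\infty(\R;[0,1])$ that equals $0$ on $(-\infty,\inf\G]$ and $1$ on $[\sup\G,+\infty)$.

\begin{definition}[Short range]
An operator $A$ is short-range if for every $N$, its kernel satisfies $|A(x,y)|\le C_N\lr{x-y}^{-N}$. A Hamiltonian is a selfadjoint short-range operator.
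\end{definition}

\begin{definition}[Hall conductance]
Let $H$ be a Hamiltonian with no spectrum in $\G$, and let $P=\1_{(-\infty,\lambda)}(H)$, $\lambda\in\G$. Its Hall conductance is
\begin{equation}\label{eq-hall}
\sigma_b(P)=-i\Tr\Big(P\big[[P,\1_{\{x_2>0\}}],[P,\1_{\{x_1>0\}}]\big]\Big).
\end{equation}
\end{definition}

\begin{definition}[Edge operator]
Let $H_\pm$ be Hamiltonians and $U\subset\R^2$. A Hamiltonian $H_e$ is an edge operator for $(H_+,H_-,U)$ if for every $N$,
\begin{equation}\label{eq-E}
|E(x,y)|\le C_N\,w_{\p U}(x)^{-N},\qquad E=H_e-\1_UH_+\1_U-\1_{U^c}H_-\1_{U^c}.
\end{equation}
\end{definition}

The short range of $H_e$ is a standing convention in \cite{DZ24} (see \S3.2 there); it is written into the definition in \cite{DSZ26}.

\begin{definition}[Transversality]
Two sets $U,V\subset\R^2$ are transverse if there is $\kappa>0$ such that for $|x|$ large enough,
\begin{equation}\label{eq-transverse}
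1+d_1(x,\p U)+d_1(x,\p V)\ge|x|^\kappa .
\end{equation}
\end{definition}

\begin{definition}[Edge conductance]
The conductance of $H_e$ into $V$ is
\begin{equation}\label{eq-edge}
\sigma_e^{U,V}(H_e)=i\Tr\big(\rho'(H_e)[H_e,\1_V]\big).
\end{equation}
\end{definition}

To define the intersection number, we introduce the lattice gradient and curl of a function $f:\Z^2\to\C$. With $\e_1,\e_2$ the standard basis,
\begin{align*}
\nabla f(p)&=\big(f(p+\e_1)-f(p),\ f(p+\e_2)-f(p)\big),\\
\curl f(p)&=\big(f(p)-f(p-\e_2),\ f(p-\e_1)-f(p)\big).
\end{align*}
In the second formula, one should think of $f(p)$ as attached to the square $Q_p=p+[0,1]^2$. The $k$-th component of $\curl f(p)$ is then the value of $f$ to the left of the bond $p\to p+\e_k$, minus its value to the right.

\begin{definition}[Intersection number]
For transverse sets $U,V$, we set
\begin{equation}\label{eq-X}
\X_{U,V}=\sum_{p\in\Z^2}\curl\1_U(p)\cdot\nabla\1_V(p).
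\end{equation}
\end{definition}

Only points within distance $1$ of both $\p U$ and $\p V$ contribute to \eqref{eq-X}. By \eqref{eq-transverse} there are finitely many of them, so $\X_{U,V}$ is an integer. To interpret it, let $U^\square$ be the union of the squares $Q_p$, $p\in U\cap\Z^2$, and orient the bonds of $\p U^\square$ so that $U^\square$ is on their left. Then $\X_{U,V}$ is the number of these bonds that enter $V$, minus the number that leave $V$. We check in \S\ref{sec-X} that it is the integer defined in \cite{DZ24}.

\begin{assumption}\label{ass}
Throughout the paper:
\begin{itemize}
\item[(A1)] $H_\pm$ are Hamiltonians with no spectrum in $\G$, and $P_\pm$ are their spectral projectors below $\G$.
\item[(A2)] $U,V\subset\R^2$ are transverse.
\item[(A3)] $H_e$ is an edge operator for $(H_+,H_-,U)$.
\end{itemize}
\end{assumption}

\begin{theorem}[Drouot--Zhu]\label{thm-main}
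Under Assumption \ref{ass}, the operators in \eqref{eq-hall} (for $P=P_\pm$) and in \eqref{eq-edge} are trace-class, and
\[
\sigma_e^{U,V}(H_e)=\X_{U,V}\cdot\big(\sigma_b(P_+)-\sigma_b(P_-)\big).
\]
\end{theorem}

No regularity is required of $U$ or $V$. If $\p V$ is empty then $[H_e,\1_V]=0$; if $\p U$ is empty then $H_e$ is one of $H_\pm$, so $\rho'(H_e)=0$. In both cases $\X_{U,V}=0$ and the theorem holds. From now on we assume that both boundaries are nonempty.

\subsection{Sketch of Proof}
To any Hamiltonian $H$, gapped or not, we attach a current $j_H$ that flows on the bonds of $\Z^2$. The edge conductance is the flux of $j_{H_e}$ into $V$. We then write down a function $M_H:\Z^2\to\C$, which we call the magnetization, and prove three facts:
\begin{itemize}
\item[(i)] $j_H=\curl M_H$.
\item[(ii)] If $H$ has no spectrum in $\G$, then $M_H$ is constant, equal to the Hall conductance.
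\item[(iii)] Up to a small error, $M_H(p)$ depends only on $H$ near $p$.
\end{itemize}
By (ii) and (iii), $M_{H_e}=\sigma_b(P_+)\1_U+\sigma_b(P_-)\1_{U^c}+f$, where $f$ decays away from $\p U$. Hence, by (i),
\[
\sigma_e^{U,V}(H_e)=\sum_{\Z^2}\curl M_{H_e}\cdot\nabla\1_V
=\X_{U,V}\big(\sigma_b(P_+)-\sigma_b(P_-)\big)+\sum_{\Z^2}\curl f\cdot\nabla\1_V .
\]
Transversality makes $f$ summable along $\p V$, so the last term vanishes after a summation by parts.

We proceed in the following order:
\begin{itemize}
\item \S\ref{sec-prep} collects elementary facts about short-range operators.
\item \S\ref{sec-M} proves (i), (ii) and (iii). The set $V$ plays no role there.
\item \S\ref{sec-equality} proves Theorem \ref{thm-main}.
\item \S\ref{sec-X} compares \eqref{eq-X} with the original definition of $\X_{U,V}$.
\end{itemize}

\subsection{Relation to existing results}
The proof in \cite{DZ24} goes through the geometric bulk conductance $\sigma_b^{U,V}(P)$, obtained by putting $U,V$ in place of the half-planes in \eqref{eq-hall}. It establishes separately that
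\begin{equation}\label{eq-twostage}
\sigma_e^{U,V}(H_e)=\sigma_b^{U,V}(P_+)-\sigma_b^{U,V}(P_-)
\qquad\text{and}\qquad
\sigma_b^{U,V}(P)=\X_{U,V}\,\sigma_b(P).
\end{equation}
The first identity comes from cutting off to widening neighborhoods of $\p U$, with Combes--Thomas bounds and the Helffer--Sj\"ostrand formula to control the limit; see \cite{LT22} for an earlier $K$-theoretic approach. The second comes from decomposing $U$ and $V$ into simple sets and deforming these to half-planes.

Martinian and Stoiber \cite{MS26} extended both stages to all dimensions using $KK$-theory. Drouot \cite{D26} then gave an elementary proof of the second identity in all even dimensions, which he attributes to Claude Opus 5.5. It is based on cochains, a homotopy formula and the Poincar\'e lemma. Combined with \cite[\S2--4]{DZ24} for the first identity, this is the simplest earlier proof of Theorem \ref{thm-main} that we know. Our argument needs neither identity in \eqref{eq-twostage}, and does not reprove them. It has no cutoff to remove and nothing to deform, and its geometric part is Step 3 of \S\ref{sec-equality}.

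The idea behind it comes from physics: equilibrium currents are the curl of the magnetization, and in a gap, the derivative of the magnetization in the chemical potential is the Hall conductance \cite{St82,CTVR06}. Strictly speaking, $M_H$ corresponds to this derivative, averaged against $\rho'$. Lattice versions of this picture appear in Kitaev \cite[Appendix D]{K06} and Kapustin--Spodyneiko \cite{KS20}. The recent physics papers \cite{Da26,VFLV26} study local magnetizations that generate the currents, and the second derives from them a Chern marker close in spirit to $M_H$. For flat boundaries, magnetization and edge currents were related rigorously in \cite{CMT21,LMTW24}.

On the technical side, the trace that defines $M_H$ is a variant, with propagators instead of resolvents, of traces used in \cite{EGS05} and \cite[\S4]{DZ24}. Evaluating it in a gap through its diagonal blocks (Proposition \ref{prop-bulk}) is a device of Elgart--Graf--Schenker \cite{EGS05}. The ideals of \S\ref{sec-prep} are standard in coarse geometry, see \cite{LT23}. Formula \eqref{eq-X} is a lattice counterpart of an integral formula suggested by Thiang and used in \cite{D26}. Our contribution is to center the half-plane trace at a variable point, and to observe that the resulting function is an exact stream function for the edge current, from which the curved theorem can be read off.

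\subsection{Open problems}
Property (i) does not require a gap. It would be interesting to know whether (ii) and (iii) have useful substitutes in a mobility gap, the regime that \cite{EGS05} treats for straight edges. We also do not know whether a similar argument gives the higher-dimensional correspondence of \cite{MS26}.

\subsection{Notations}
\begin{itemize}
\item $\tr$ is the trace on $\C^m$, $\|\cdot\|_1$ is the trace norm, and $P^\perp=1-P$.
\item Scalar functions are identified with multiplication operators.
\item For $p\in\Z^2$, the half-planes, the column and the row at $p$ are
\[
a_p=\1_{\{x_1>p_1\}},\qquad b_p=\1_{\{x_2>p_2\}},\qquad c_p=\1_{\{x_1=p_1\}},\qquad r_p=\1_{\{x_2=p_2\}}.
\]
\item Bounds that involve $C_N$ hold for every $N$. The constants may change between lines, but never depend on the points $x,y,p$.
\end{itemize}

\section{Preparation}\label{sec-prep}

\subsection{Operator estimates}
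For a nonempty set $S\subset\R^2$, let $\A(S)$ be the space of operators for which all the seminorms
\[
\|A\|_{S,N}=\sup_{x,y\in\Z^2}\lr{x-y}^Nw_S(x)^N|A(x,y)|,\qquad N\ge0,
\]
are finite. These are the short-range operators that decay away from $S$; for instance, $\1_S\in\A(S)$. We also set
\[
\A=\A(\R^2),\qquad \A_p=\A(\{x_1=p_1\})\cap\A(\{x_2=p_2\}),\quad p\in\Z^2 .
\]
The next two lemmas are routine, and are proved in Appendix \ref{app}.

\begin{lemma}\label{lem-ideal}
The following hold, with bounds that depend on $S$ and $p$ only through the seminorms of the given operators.
\begin{itemize}
\item[(a)] $\A$ is an algebra of bounded operators, and $\A(S)$ is a two-sided ideal of $\A$.
\item[(b)] If $\p S\neq\emptyset$, then $\A(\p S)=\A(S)\cap\A(S^c)$. This ideal contains $[A,\1_S]$ for all $A\in\A$.
\item[(c)] If $A\in\A_p\cap\A(S)$, then $\|A\|_1\le C_Nw_S(p)^{-N}$. In particular, operators in $\A_p$ are trace-class.
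\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-prop}
Let $H,H'$ be Hamiltonians with $H-H'\in\A(S)$. Then
\[
e^{itH}\in\A,\qquad e^{itH}-e^{itH'}\in\A(S),
\]
with seminorms that grow at most polynomially in $t$. For every $g\in C^\infty(\R)$, we have $g(H)\in\A$ and $g(H)-g(H')\in\A(S)$.
\end{lemma}

\subsection{The derivative of \texorpdfstring{$\rho(H)$}{rho(H)}}
Since $\rho'\in C_c^\infty(\R)$, we can write $\rho'(\lambda)=\int_\R\varphi(t)e^{it\lambda}dt$ with $\varphi$ a Schwartz function. For a Hamiltonian $H$ and a bounded operator $A$, define
\begin{equation}\label{eq-D}
D_H(A)=\int_\R\int_0^1\varphi(t)\,e^{istH}A\,e^{i(1-s)tH}\,ds\,dt .
\end{equation}
This is the classical Daletskii--Krein derivative of $\rho(H)$ in the direction $A$. We only need the following properties.

\begin{lemma}\label{lem-D}
Let $H$ be a Hamiltonian and $A$ be a bounded operator.
\begin{itemize}
\item[(a)] If $A$ is trace-class, then so is $D_H(A)$, and $\Tr D_H(A)=\Tr\big(\rho'(H)A\big)$.
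\item[(b)] $D_H([H,A])=[\rho(H),A]$.
\item[(c)] If $H$ has no spectrum in $\G$ and $P$ is its spectral projector below $\G$, then $PD_H(A)P=P^\perp D_H(A)P^\perp=0$.
\end{itemize}
\end{lemma}

\begin{proof}
1. If $A$ is trace-class, then \eqref{eq-D} converges in trace norm, and (a) follows by cyclicity.

2. Suppose that $H$ has finite spectrum, with spectral decomposition $H=\sum_j\lambda_j\Pi_j$. Then
\[
D_H(A)=\sum_{j,k}\rho_{jk}\,\Pi_jA\Pi_k,\qquad \rho_{jk}=\int_0^1\rho'\big(s\lambda_j+(1-s)\lambda_k\big)\,ds .
\]
The identity $(\lambda_j-\lambda_k)\rho_{jk}=\rho(\lambda_j)-\rho(\lambda_k)$ gives (b). If $\lambda_j,\lambda_k$ lie on the same side of $\G$, then $\rho_{jk}=0$; this gives (c).

3. Step 2 does not use the short range of $H$, and both sides of (b) and (c) are norm-continuous in $H$ for fixed $P$. So it suffices to approximate $H$ in norm by step functions of $H$. For (c) we round the spectrum away from $\G$, which leaves $P$ unchanged.
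\end{proof}

\section{Currents and magnetization}\label{sec-M}

\subsection{Bond currents}
Let $H$ be any Hamiltonian. We define the current operators on the bonds $p\to p+\e_1$ and $p\to p+\e_2$ by
\[
J_1(p)=i\,r_p[H,a_p],\qquad J_2(p)=i\,[H,b_p]c_p .
\]
By Lemma \ref{lem-ideal}(a,b), they belong to $\A_p$, with seminorms bounded uniformly in $p$. In particular they are trace-class, and we can set
\[
j_H(p)=\Big(\Tr\big(\rho'(H)J_1(p)\big),\ \Tr\big(\rho'(H)J_2(p)\big)\Big).
\]

For a function $v$ on $\Z^2$, we have
\begin{equation}\label{eq-kernel}
[A,v](x,y)=A(x,y)\big(v(y)-v(x)\big).
\end{equation}
Consider the lattice path that runs horizontally from $x$ to $(y_1,x_2)$, then vertically to $y$. By \eqref{eq-kernel}, $J_k(p)(x,y)$ equals $iH(x,y)$ if this path uses the bond $p\to p+\e_k$, equals $-iH(x,y)$ if it uses the reversed bond, and vanishes otherwise. Adding the increments of $v$ along the path, we obtain
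\begin{equation}\label{eq-expand}
i[H,v](x,y)=\sum_{p,k}\nabla_kv(p)\,J_k(p)(x,y),\qquad
\sum_{p,k}|J_k(p)(x,y)|=|x-y|\,|H(x,y)| .
\end{equation}

\subsection{Magnetization}
For $p\in\Z^2$, define
\begin{equation}\label{eq-T}
T_H(p)=\int_\R\int_0^1\varphi(t)\,\big[b_p,e^{istH}\big]\,[H,a_p]\,e^{i(1-s)tH}\,ds\,dt .
\end{equation}
By Lemmas \ref{lem-ideal}(a,b) and \ref{lem-prop}, the integrand lies in $\A_p$, with seminorms that grow at most polynomially in $t$, uniformly in $s$ and $p$. Since $\varphi$ is a Schwartz function, $T_H(p)\in\A_p$ uniformly in $p$. In particular, $T_H(p)$ is trace-class.

\begin{definition}[Magnetization]
The magnetization of $H$ is $M_H(p)=i\Tr T_H(p)$.
\end{definition}

Expanding the first commutator in \eqref{eq-T} and using Lemma \ref{lem-D}(b), we find
\begin{equation}\label{eq-key}
T_H(p)=b_p[\rho(H),a_p]-D_H\big(b_p[H,a_p]\big).
\end{equation}
The two terms on the right need not be trace-class. However, the first has no diagonal part in position space, and in a gap the second has no diagonal part with respect to $P$ and $P^\perp$. The next two propositions compute the trace of \eqref{eq-key} in these two ways.

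\begin{prop}[The current is a curl]\label{prop-curl}
For every Hamiltonian $H$, we have $j_H=\curl M_H$.
\end{prop}

\begin{proof}
Let $\tau(A)=\sum_x\tr D_H(A)(x,x)$. This is a linear form on the space of bounded operators $A$ for which the series converges absolutely. By \eqref{eq-kernel}, the commutator of $\rho(H)$ with a function has zero diagonal. Hence \eqref{eq-key}, Lemma \ref{lem-D}(b) and Lemma \ref{lem-D}(a) give, respectively,
\[
M_H(p)=\tau\big(-ib_p[H,a_p]\big),\qquad \tau\big([H,b_pc_p]\big)=0,\qquad j_H(p)=\big(\tau(J_1(p)),\tau(J_2(p))\big),
\]
and all these series converge absolutely. On $\Z^2$, replacing $p$ by $p-\e_2$ adds $r_p$ to $b_p$ and fixes $a_p$. Replacing $p$ by $p-\e_1$ adds $c_p$ to $a_p$ and fixes $b_p$. Therefore
\begin{align*}
M_H(p)-M_H(p-\e_2)&=\tau\big(ir_p[H,a_p]\big)=\tau\big(J_1(p)\big),\\
M_H(p-\e_1)-M_H(p)&=\tau\big(-ib_p[H,c_p]\big)=\tau\big(J_2(p)-i[H,b_pc_p]\big)=\tau\big(J_2(p)\big).\qedhere
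\end{align*}
\end{proof}

\begin{prop}[Bulk magnetization]\label{prop-bulk}
Let $H$ be a Hamiltonian with no spectrum in $\G$, and $P$ be its spectral projector below $\G$. Then $\sigma_b(P)$ is well-defined, and $M_H(p)=\sigma_b(P)$ for all $p\in\Z^2$.
\end{prop}

\begin{proof}
1. We have $\rho'(H)=0$, so $j_H=0$. By Proposition \ref{prop-curl}, $M_H$ is constant, and it suffices to compute $M_H(0)$.

2. We have $P=1-\rho(H)\in\A$. Set $\alpha=[P,a_0]$ and $\beta=[P,b_0]$. By Lemma \ref{lem-ideal}, any product of elements of $\A$ that contains both $\alpha$ and $\beta$ is trace-class. In particular, $\sigma_b(P)=-i\Tr(P[\beta,\alpha])$ is well-defined. From $P^2=P$ we get
\[
\alpha P=P^\perp\alpha,\qquad \alpha P^\perp=P\alpha,\qquad Pb_0P^\perp=P\beta,\qquad P^\perp b_0P=-\beta P .
\]

3. Let $T=T_H(0)$. The first term of \eqref{eq-key} is $-b_0\alpha$, so Lemma \ref{lem-D}(c) yields
\[
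PTP=-Pb_0\alpha P=-P\beta\alpha,\qquad P^\perp TP^\perp=-P^\perp b_0\alpha P^\perp=\beta P\alpha .
\]
Recall that $\Tr(AB)=\Tr(BA)$ whenever $A,B$ are bounded and both products are trace-class \cite[Corollary 3.8]{Si05}. We conclude that
\[
M_H(0)=i\Tr(PTP)+i\Tr(P^\perp TP^\perp)=-i\Tr(P\beta\alpha)+i\Tr(P\alpha\beta)=\sigma_b(P).\qedhere
\]
\end{proof}

\begin{prop}[Edge magnetization]\label{prop-edge}
Assume (A1) and (A3). Then $\rho'(H_e)\in\A(\p U)$, and
\begin{equation}\label{eq-f}
M_{H_e}=\sigma_b(P_+)\1_U+\sigma_b(P_-)\1_{U^c}+f,\qquad |f(p)|\le C_Nw_{\p U}(p)^{-N}.
\end{equation}
\end{prop}

\begin{proof}
1. The operator $E$ is short-range and satisfies \eqref{eq-E}. The geometric mean of these two bounds shows that $E\in\A(\p U)\subset\A(U^c)$. Modulo the ideal $\A(U^c)$ we thus have $E\equiv0$, $\1_{U^c}\equiv0$ and $\1_U\equiv1$. Hence $H_e-H_+\in\A(U^c)$, and by symmetry $H_e-H_-\in\A(U)$. Since $\rho'(H_\pm)=0$, Lemma \ref{lem-prop} gives
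\[
\rho'(H_e)\in\A(U^c)\cap\A(U)=\A(\p U).
\]

2. In \eqref{eq-T}, replace $H_e$ by $H_+$ in one factor at a time. Each of the three resulting differences contains either $H_e-H_+$, or $e^{it'H_e}-e^{it'H_+}$ for some $|t'|\le|t|$. By Lemmas \ref{lem-ideal}(a) and \ref{lem-prop}, $T_{H_e}(p)-T_{H_+}(p)\in\A(U^c)$, uniformly in $p$. This operator also lies in $\A_p$, uniformly in $p$. Proposition \ref{prop-bulk} and Lemma \ref{lem-ideal}(c) now give
\[
\big|M_{H_e}(p)-\sigma_b(P_+)\big|\le\big\|T_{H_e}(p)-T_{H_+}(p)\big\|_1\le C_Nw_{U^c}(p)^{-N}.
\]
For $p\in U$ we have $w_{U^c}(p)=w_{\p U}(p)$, so this is \eqref{eq-f}. The case $p\in U^c$ is symmetric.
\end{proof}

\section{Equality}\label{sec-equality}

\begin{proof}[Proof of Theorem \ref{thm-main}]
1. Let $W=\{p\in\Z^2:d_1(p,\p V)\le2\}$. If $p\notin W$, then $\1_V$ is constant on $Q_p$; in particular $\nabla\1_V(p)=0$. By \eqref{eq-transverse}, $3w_{\p U}(p)\ge|p|^\kappa$ for all but finitely many $p\in W$. Therefore
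\begin{equation}\label{eq-sum}
\sum_{p\in W}w_{\p U}(p)^{-N}<\infty\qquad\text{for }N>2/\kappa .
\end{equation}

2. Apply \eqref{eq-expand} with $H=H_e$ and $v=\1_V$, and multiply on the left by $\rho'(H_e)$:
\[
i\rho'(H_e)[H_e,\1_V]=\sum_{p\in W}\sum_{k=1,2}\nabla_k\1_V(p)\,\rho'(H_e)J_k(p).
\]
This identity holds for each entry of the kernels, since the second part of \eqref{eq-expand} allows us to exchange the sums. By Proposition \ref{prop-edge}, $\rho'(H_e)J_k(p)\in\A_p\cap\A(\p U)$, uniformly in $p$. Lemma \ref{lem-ideal}(c) and \eqref{eq-sum} show that the series converges in trace norm. So $\sigma_e^{U,V}(H_e)$ is well-defined. Taking traces, then using Proposition \ref{prop-curl} and \eqref{eq-f}, we get
\[
\sigma_e^{U,V}(H_e)=\sum_pj_{H_e}(p)\cdot\nabla\1_V(p)
=\X_{U,V}\big(\sigma_b(P_+)-\sigma_b(P_-)\big)+\sum_p\curl f(p)\cdot\nabla\1_V(p).
\]

3. In the last sum, each value $f(q)$ appears four times. Its four coefficients are the increments of $\1_V$ along the sides of $Q_q$, run counterclockwise. They all vanish if $q\notin W$, and $f$ is summable on $W$ by \eqref{eq-f} and \eqref{eq-sum}. We may therefore group the terms according to $q$. The increments of a function around a square add up to zero, so the sum vanishes.
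\end{proof}

Propositions \ref{prop-curl} and \ref{prop-edge} also describe bounded samples, for which Theorem \ref{thm-main} reads $0=0$. Take lattice points $q\notin U$ and $p\in U$, both at distance at least $R$ from $\p U$, and join $Q_q$ to $Q_p$ by a chain of adjacent squares. The total current that crosses the chain from left to right telescopes to
\[
M_{H_e}(p)-M_{H_e}(q)=\sigma_b(P_+)-\sigma_b(P_-)+O(R^{-N}).
\]

\section{Intersection number}\label{sec-X}

The proof of Theorem \ref{thm-main} is complete. We now check that \eqref{eq-X} agrees with the definition in \cite[\S5, \S7]{DZ24}. There, $U$ and $V$ are first replaced by regular transverse sets with the same lattice points, an operation that does not affect \eqref{eq-X}. The new set $U$ is of the type described below, and the intersection number is defined, one boundary component at a time, as the right-hand side of \eqref{eq-paths}.

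\begin{prop}
Let $U,V$ be transverse, with $U$ open. Assume that $\p U$ is a locally finite disjoint union of piecewise smooth simple curves, each of which is a loop or a proper path, and has $U$ on its left and the exterior of $U$ on its right. If $\gamma_\ell:\R\to\R^2$ are the proper paths, then
\begin{equation}\label{eq-paths}
\X_{U,V}=\sum_\ell\Big(\lim_{t\to+\infty}\1_V\big(\gamma_\ell(t)\big)-\lim_{t\to-\infty}\1_V\big(\gamma_\ell(t)\big)\Big).
\end{equation}
\end{prop}

\begin{proof}
1. Let $\Omega_U$ and $\Omega_V$ be the closed $2$-neighborhoods of $\p U$ and $\p V$. By transversality, $K=\Omega_U\cap\Omega_V$ is compact. Choose $\eta\in C_c^\infty((-1,1)^2)$ whose integer translates add up to $1$, and set
\[
h(x)=\sum_{q\in\Z^2}\1_V(q)\,\eta(x-q).
\]
The function $h$ is smooth. It equals $\1_V$ on $\Z^2$, and also outside $\Omega_V$, where it is locally constant. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $K$, and let $\omega=\chi\,dh$. On $\Omega_U$ we have $\omega=dh$ and $d\omega=0$.

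2. The squares $Q_p$ have diameter $2$. Hence $\Omega_U$ contains $\p U$, $\p U^\square$, and the symmetric difference of $U$ and $U^\square$. Green's formula, applied to $U$ and to each square of $U^\square$, gives
\[
\int_{\p U}dh=\int_Ud\omega=\int_{U^\square}d\omega=\int_{\p U^\square}dh .
\]
Because $h=\1_V$ on $\Z^2$, the last integral is $\X_{U,V}$. In the first integral, only the finitely many curves that meet $K$ contribute, and loops contribute $0$. For $|t|$ large we have $\gamma_\ell(t)\notin K$, so $h\circ\gamma_\ell$ is locally constant there and equal to $\1_V\circ\gamma_\ell$. The first integral is therefore the right-hand side of \eqref{eq-paths}.
\end{proof}

\appendix
\section{Proofs for Section \ref{sec-prep}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-ideal}]
We use the convergence of $\sum_{z\in\Z^2}\lr{z}^{-3}$ and the inequalities
\begin{equation}\label{eq-peetre}
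\lr{x-y}\le\lr{x-z}\lr{z-y},\qquad w_S(x)\le\lr{x-z}\,w_S(z).
\end{equation}

(a) Short-range kernels define bounded operators, by Schur's test. If $A\in\A$ and $B\in\A(S)$, then \eqref{eq-peetre} gives
\[
\lr{x-y}^Nw_S(x)^N|AB(x,y)|\le\sum_z\lr{x-z}^{2N}|A(x,z)|\cdot\|B\|_{S,N}\le C\|A\|_{\R^2,2N+3}\|B\|_{S,N}.
\]
The same final bound holds for $BA$, using only the first inequality in \eqref{eq-peetre}.

(b) The set $\p S$ lies in the closures of $S$ and $S^c$, and every segment from $S$ to $S^c$ meets it. So $w_{\p S}=\max(w_S,w_{S^c})$, which proves the first statement. The second follows from (a), because $[A,\1_S]=-[A,\1_{S^c}]$ lies in both $\A(S)$ and $\A(S^c)$.

(c) Take the geometric mean of the three available bounds on $A$, at order $3(N+3)$. Since $\lr{x-p}\le(1+|x_1-p_1|)(1+|x_2-p_2|)$, we get
\[
|A(x,y)|\le\frac{C_N}{\lr{x-y}^{3}\lr{x-p}^{N+3}w_S(x)^{N}}\le\frac{C_N\,w_S(p)^{-N}}{\lr{x-y}^{3}\lr{x-p}^{3}},
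\]
where the second step uses \eqref{eq-peetre}. We conclude with $\|A\|_1\le C\sum_{x,y}|A(x,y)|$. The last statement is the case $S=\R^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-prop}]
1. Duhamel's formula reads
\begin{equation}\label{eq-duhamel}
e^{itH}-e^{itH'}=i\int_0^te^{isH}(H-H')e^{i(t-s)H'}ds .
\end{equation}
Fix $k\in\{1,2\}$ and let $H_\xi=e^{i\xi x_k}He^{-i\xi x_k}$, $\xi\in\R$. This operator has kernel $e^{i\xi(x_k-y_k)}H(x,y)$. By Schur's test, it is a norm-smooth function of $\xi$ with bounded derivatives. From \eqref{eq-duhamel},
\[
\p_\xi e^{itH_\xi}=i\int_0^te^{isH_\xi}(\p_\xi H_\xi)e^{i(t-s)H_\xi}ds,
\]
and induction on $n$ gives $\|\p_\xi^ne^{itH_\xi}\|\le C_n(1+|t|)^n$. At $\xi=0$, the kernel of this derivative is $i^n(x_k-y_k)^ne^{itH}(x,y)$. Hence $e^{itH}\in\A$, with polynomially growing seminorms.

2. The statement about $e^{itH}-e^{itH'}$ follows from Step 1, \eqref{eq-duhamel} and Lemma \ref{lem-ideal}(a). Finally, as $H$ and $H'$ are bounded, we may assume that $g$ has compact support. Then $g(\lambda)=\int_\R\psi(t)e^{it\lambda}dt$ with $\psi$ a Schwartz function, and it remains to integrate the previous bounds against $|\psi|$.
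\end{proof}

\end{document}
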